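# Stabilizing and enhancing disorder-free localization for stretched-exponential times with gapped local reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gauge-breaking errors destroy disorder-free localization. Known translation-invariant protection terms delay this only for times polynomial in the protection strength $V$. We replace the numerical coefficient of each local pseudogenerator by the field of a gapped harmonic waveguide. The resulting Hamiltonian is static, of finite range and translation invariant. We prove that, after a sudden quench with the waveguides in their vacuum, every local pseudogenerator is conserved up to times $\exp[c(V/J_*)^{1/4}]/J_*$, where $J_*$ is the local energy scale of the faulty theory. The bound is uniform in system size and holds for all initial states of the gauge theory, all finite-range errors and all dimensions. For the $\mathbb Z_2$ chain, a refined two-body pseudogenerator keeps the imbalance above $1/6-o(1)$ throughout this window in the thermodynamic limit.

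## I. Introduction

Each site of a lattice gauge theory carries a conserved background charge. A state that superposes many charge configurations evolves as if in a random potential, and it can fail to thermalize although no disorder is present [2,3]. This disorder-free localization (DFL) is fragile, because gauge-breaking errors make the charges mobile [4].

Halimeh *et al.* [1], building on Refs. [5,6], protected DFL in a $\mathbb Z_2$ chain by adding $V\sum_jc_jW_j$. Here $W_j$ is a local pseudogenerator (LPG) and $c_j$ has period two. Through the quantum Zeno effect [7], the $W_j$ become an enlarged local symmetry that enhances localization. Their analytic error bound is proportional to $tL^2/V$, so it says nothing in the thermodynamic limit. Their simulations, with $L\le 8$, find that the enlarged symmetry survives until $t\propto V/J^2$ and the gauge symmetry until at most $t\propto V^2/(\lambda^2J)$.

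Longer lifetimes have required giving up translation invariance. Stark protection, $c_j\propto j$, stabilizes DFL for all simulated times in small systems, but its coefficients are unbounded [8]. Compliant sequences protect a target sector for exponentially long times, but they grow exponentially with $L$ [9]. A recent Floquet scheme gives algebraic lifetimes [10].

Here we keep translation invariance and the sudden quench of Ref. [1], and prove a stretched-exponential lifetime uniformly in $L$. The added resource is one harmonic waveguide per site. Each charge displaces its waveguide, so changing a charge costs an exponentially small Franck–Condon factor. The waveguides also carry away the energy released by the quench.

This suppression is familiar from polaron physics [11]. Zeno gauge protection by classical noise was proposed in Ref. [12], and stabilizers were coupled linearly to bosons in Ref. [13] to create energy penalties. Marcantoni and Merkli [14] proved that a bosonic reservoir induces Zeno dynamics at fixed time in the infinite-coupling limit. Our proof combines a local Schrieffer–Wolff scheme [15,16], Agmon–Combes–Thomas deformations [17] and Kato's smoothing method [18]. What is new is the protection scheme and its control at finite coupling, to all relevant orders, in an extensive system far from equilibrium.

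Section II defines the model and Sec. III states the results. Section IV proves them, Sec. V discusses their scope, and Sec. VI concludes. Two technical lemmas are proved in the appendices.

## II. Model and (pseudo)generators

The ideal theory of Ref. [1] is the ring

$$H_0=\sum_{j=1}^L\Big[J\big(a_j^\dagger\tau^z_{j,j+1}a_{j+1}+\text{H.c.}\big)-h\,\tau^x_{j,j+1}\Big],\tag{1}$$

with hard-core bosons, $n_j=a_j^\dagger a_j$, and Pauli matrices on the links. Its gauge generator and LPG are

$$G_j=(-1)^{n_j}\tau^x_{j-1,j}\tau^x_{j,j+1},\qquad W_j=\tau^x_{j-1,j}\tau^x_{j,j+1}+2n_j .$$

Put $q_j=(W_j-1)/2\in\{0,\pm1\}$, so that $G_j=1-2q_j^2$. We call a site *neutral* if $q_j=0$ and a *defect* otherwise. At a defect, $q_j=2n_j-1$.

We also introduce the refined pseudogenerator

$$Q_j=\tfrac12q_j(3+\tau^x_{j,j+1})=\tfrac32q_j+\tfrac14(2n_j-1)\tau^x_{j,j+1}+\tfrac14\tau^x_{j-1,j}.\tag{2}$$

It contains at most two-body terms and takes the values $0,\pm1,\pm2$. It vanishes exactly on neutral sites. At a defect it determines $n_j$ and both adjacent electric fields.

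Our general results use only the following structure. The lattice is $\mathbb Z_L^d$, with a finite-dimensional cell at each site, and $r$ is a fixed integer.

1. The faulty theory is $A=H_0+\lambda H_1=\sum_XA_X$. Its terms are self-adjoint, act on sets of diameter at most $r$, and obey $\sum_{X\ni j}\|A_X\|\le J_*$.
2. The *charges* $Q_j$ are commuting self-adjoint operators. Each acts within distance $r$ of $j$ and has integer spectrum in $[-r,r]$.

Both $q_j$ and Eq. (2) are admissible charges. The errors need not be small or conserve anything.

Attach to each site a half-infinite chain of bosonic modes $b_{jx}$, $x\ge1$, with one-particle Hamiltonian

$$\Omega_{xy}=\omega(3\delta_{xy}-\delta_{|x-y|,1}).$$

Its spectrum is $[\omega,5\omega]$. Let $H_{\rm wg}=\sum_{jxy}\Omega_{xy}b_{jx}^\dagger b_{jy}$. The protected Hamiltonian is

$$\begin{aligned}H&=A+\sum_{jxy}\Omega_{xy}\big(b_{jx}+\sqrt S\,\delta_{x1}Q_j\big)^\dagger\big(b_{jy}+\sqrt S\,\delta_{y1}Q_j\big)\\&=A+H_{\rm wg}+\sum_j\big(\hat c_jQ_j+3VQ_j^2\big),\end{aligned}\tag{3}$$

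where $\hat c_j=\omega\sqrt S\,(3b_{j1}-b_{j2}+\text{H.c.})$ and $V=S\omega$. The dimensionless coupling $S$ is the Huang–Rhys factor. The protection is identical at every site, and $V$ is its largest energy scale up to a constant factor.

## III. Quench dynamics

We evolve $\Psi_0=\psi_0\otimes|{\rm vac}\rangle$ with $H$, where $\psi_0$ is a normalized state of the gauge theory. Positive constants $C,c,C_0$ depend only on $d$ and $r$, and $C,c$ may change from line to line. We assume

$$S\ge2,\qquad \omega\ge C_0S^3J_*,\tag{4}$$

with $C_0$ sufficiently large, and define

$$\varepsilon(t)=C\Big(\frac{S^2J_*}{\omega}+J_*t\,e^{-cS}\Big).\tag{5}$$

Equality in the second condition of Eq. (4) gives $V=C_0S^4J_*$, and hence

$$\varepsilon(t)\le C\,(J_*/V)^{1/4}\quad\text{for}\quad 0\le t\le J_*^{-1}\exp\!\big[c\,(V/J_*)^{1/4}\big].\tag{6}$$

### A. Imbalance

Take the superposition state $\psi_0^z$ of Ref. [1], with $\tau^z=+1$ on every link. The bosons may form any fixed half-filled pattern, such as a domain wall or a density wave. With $p_j=2n_j(0)-1$, the imbalance is $\mathcal I(t)=L^{-1}\sum_jp_j\langle n_j\rangle_t$. It starts at $1/2$ and vanishes in any translation-invariant ensemble.

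**Theorem 1.** *For the chain with charges (2), any finite-range errors, and every odd $m\le L-3$,*

$$\mathcal I(t)\ge\tfrac16\big(1-2^{-m-1}\big)-Cm^2\sqrt{\varepsilon(t)}\qquad(t\ge0).\tag{7}$$

The same bound holds for the time average used in Ref. [1]. Within the window (6), it tends to $1/6$ as $L,V\to\infty$. For $L=4$ it tends to $1/8$, whereas Ref. [1] found a plateau near $0.1$ for the ideal theory.

The enhancement is clearest at $h=0$. The ideal chain then reduces to free hard-core bosons, and the imbalance of the period-two density wave decays to zero in the thermodynamic limit. Equation (7) still applies.

### B. Superselection-sector projectors

The imbalance bound follows from our main result. Let $\Pi_{jw}$ project onto $Q_j=w$, and write $O(t)=e^{iHt}Oe^{-iHt}$.

**Theorem 2.** *For every $L$, $\psi_0$, $j$, $w$ and $t\ge0$,*

$$\big\|\big(\Pi_{jw}(t)-\Pi_{jw}\big)\Psi_0\big\|^2\le\varepsilon(t).\tag{8}$$

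In particular, a charge with a definite initial value is found changed with probability at most $\varepsilon(t)$. With $Q_j=q_j$, this extends the lifetime of the enlarged symmetry of Ref. [1], and of the gauge symmetry it contains, to the window (6).

Equation (8) also controls products of $k$ projectors. Replace their time-evolved factors one at a time, starting from the right. Each step applies Eq. (8) to a vector of the form $\psi\otimes|{\rm vac}\rangle$ with norm at most one. The expectation of the product therefore changes by at most $k\sqrt{\varepsilon(t)}$.

*Proof of Theorem 1.* Put $\sigma_j=p_j(2n_j-1)$, so that $2L\mathcal I=\sum_j\langle\sigma_j\rangle$. At a defect, $\sigma_j=p_jq_j$. At a neutral site, $\sigma_j\ge-1$.

Suppose that $j$ and $j+k+1$ are defects and the $k$ sites between them are neutral. Multiplying their Gauss laws gives

$$(-1)^{n_{j+1}+\dots+n_{j+k}}=\tau^x_{j,j+1}\tau^x_{j+k,j+k+1}.$$

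The right side is fixed by the charges of the two defects. Let $\chi_{jk}$ project onto such configurations in which this parity equals its value in the initial pattern. It is a sum of at most 16 products of $k+2$ charge projectors.

On the range of $\chi_{jk}$, an even number of the $k$ sites have $\sigma_i=-1$. For odd $k$, their sum is therefore at least $-k+2$. This gives an inequality between diagonal operators,

$$\sum_j\sigma_j\ \ge\ \sum_j\Big[p_jq_j-(1-q_j^2)+2\sum_{k\le m,\ k\text{ odd}}\chi_{jk}\Big].$$

In $\psi_0^z$, any $L-1$ of the $G_j$ are independent uniform signs. Thus initially $\langle p_jq_j\rangle=\langle1-q_j^2\rangle=1/2$ and $\langle\chi_{jk}\rangle=2^{-k-2}$. The bracket has initial expectation $\frac13(1-2^{-m-1})$. It is a function of the charges, and its expectation changes by at most $Cm^2\sqrt{\varepsilon(t)}$. ∎

### C. Dynamics within the sectors

The protection does not freeze the gauge theory. Let $\mathcal P_{\mathbf w}=\prod_j\Pi_{jw_j}$ and $H_{\rm QZE}=\sum_{\mathbf w}\mathcal P_{\mathbf w}A\mathcal P_{\mathbf w}$.

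**Theorem 3.** *Let $O$ be a local observable of the gauge theory that commutes with all charges. Then*

$$\Big|\langle O\rangle_t-\langle\psi_0|e^{iH_{\rm QZE}t}Oe^{-iH_{\rm QZE}t}|\psi_0\rangle\Big|\le C_O(1+J_*t)^d\Big[\varepsilon(t)+\frac{SJ_*^2t}{\omega}\Big],\tag{9}$$

*where $C_O$ depends only on $d$, $r$, $\|O\|$ and the size of the support of $O$.*

For Eq. (1) and the errors of Ref. [1], both choices of charge give the Zeno Hamiltonian of that work. The only off-diagonal process that survives is a hop with a link flip between two neutral sites. Equation (9) establishes this dynamics uniformly in $L$.

## IV. Quantum Zeno subspaces

We first construct a normal form in which the charges are almost conserved wherever the nearby waveguide modes are empty. We then show that these modes are occupied only for a short total time.

### A. Polaron frame

The unitary $D=\exp[\sqrt S\sum_jQ_j(b_{j1}^\dagger-b_{j1})]$ commutes with the charges and gives

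$$DHD^\dagger=H_{\rm wg}+\tilde A,\qquad \tilde A_X=DA_XD^\dagger .$$

Each $\tilde A_X$ acts on the cells and first modes of a cube of bounded size, which we again call $X$. Decompose $A_X=\sum_\Delta A_{X,\Delta}$ according to $[Q_j,A_{X,\Delta}]=\Delta_jA_{X,\Delta}$. The number of components is bounded, and

$$\langle{\rm vac}|\tilde A_X|{\rm vac}\rangle=\sum_\Delta e^{-S|\Delta|^2/2}A_{X,\Delta},\qquad H_{\rm QZE}=\sum_XA_{X,0}.\tag{10}$$

Set $M=\lceil S\rceil$ and call the modes with $x\le M$ *near*. Then

$$H_{\rm wg}=H_{\rm near}+H_{\rm far}-\omega\sum_j\big(b_{jM}^\dagger b_{j,M+1}+\text{H.c.}\big).$$

An operator is *supported in $X$* if it acts only on the cells and near modes of $X$. Let $H_X$ be the part of $H_{\rm near}$ in $X$, and let $N_X$ count the near bosons there. Let $P_X$ be their vacuum projector and $\Gamma_X=(1-P_X)H_X^{-1}$. Note that $H_X\ge\omega N_X$.

All Hamiltonians below are self-adjoint on the domain of the total boson number. Both $D$ and the unitary $U$ constructed below preserve this domain. Commutators with unbounded operators are understood as forms on it.

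### B. Weighted norm

The operators $\bar b_{jx}=b_{jx}-\sqrt S\,\delta_{x1}Q_j=Db_{jx}D^\dagger$ commute with every $\tilde A_X$. By a *quadrature* we mean $\bar b_{jx}+\bar b_{jx}^\dagger$ or $i(\bar b_{jx}^\dagger-\bar b_{jx})$, with $x\le M$.

Define

$$\theta(y)=\int_0^y{\rm dist}(u,2\sqrt S\,\mathbb Z)\,du .$$

It obeys $0\le\theta'(y)\le|y|$, $|\theta''|\le1$ and $\theta(y+2\sqrt S)=\theta(y)+S$. With $y_j=b_{j1}+b_{j1}^\dagger$, put

$$\Theta_j=\theta(\bar b_{j1}+\bar b_{j1}^\dagger)=\theta(y_j)-SQ_j,\qquad \Xi=\sum_j\sum_{x\le M}(x-1)\,b_{jx}^\dagger b_{jx}.$$

For real $s=(s_1,s_2,s_3)$, let

$$O[s]=\mathcal U_sO\,\mathcal U_s^\dagger,\qquad\mathcal U_s=e^{is_1\Phi_1}e^{is_2\Phi_2}e^{is_3\Xi}.$$

Here $\Phi_2$ is a quadrature, and $\Phi_1$ is a quadrature or one of the $\Theta_j$. Fix a small absolute constant $a\le1/4$. If each such function extends analytically to the polydisc $|s_k|<2a$, define $\|O\|_\star$ as the supremum of $\|O[s]\|$ over the polydisc and all $\Phi_1,\Phi_2$.

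This norm is submultiplicative and invariant under adjoints. Since $\tilde A_X[s]=\tilde A_X$, we have $\|\tilde A_X\|_\star=\|A_X\|$.

**Lemma 1.** *For sufficiently small $a$, $\|P_X\|_\star\le2$ and $\|\Gamma_X\|_\star\le4/\omega$, uniformly in $X$ and $S$.*

The proof is in Appendix A. We need three further properties of the norm.

*Franck–Condon bound.* Let $o=\langle{\rm vac}|O|{\rm vac}\rangle$, an operator on the gauge theory. With $\Phi_1=\Theta_j$,

$$e^{-isSQ_j}\,o\,e^{isSQ_j}=\langle{\rm vac}|e^{-is\theta(y_j)}\,O[s,0,0]\,e^{is\theta(y_j)}|{\rm vac}\rangle .$$

Continue this identity to $s=\pm ia$. In the vacuum, $y_j$ is a standard Gaussian variable. Since $|\theta(y)|\le y^2/2$, we have $\|e^{\pm a\theta(y_j)}|{\rm vac}\rangle\|^2\le(1-2a)^{-1/2}\le2$. Therefore

$$\|\Pi_{jw}\,o\,\Pi_{jw'}\|\le2e^{-aS|w-w'|}\|O\|_\star .\tag{11}$$

*Commutator bounds.* For $\mu\in\{0,a\}$, let $|O|_\mu$ be the supremum of $\|O[s_1,0,-i\mu]\|$ over quadratures $\Phi_1$ and $|s_1|<2a$. These norms require analyticity only in $s_1$ and $s_3$. They are submultiplicative and bounded by $\|O\|_\star$.

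Conjugation by $e^{is_3\Xi}$ multiplies $b_{jx}$ by $e^{-is_3(x-1)}$. Cauchy's estimate in $s_1$, together with $b_{jx}=\bar b_{jx}+\sqrt S\,\delta_{x1}Q_j$, gives

$$\big\|[b_{jx},O][0,0,-i\mu]\big\|\le C\sqrt S\,|O|_\mu\qquad(x\le M).\tag{12}$$

Conjugation by $e^{is_1\Phi_1}$ shifts $b_{jM}=\bar b_{jM}$ only by a number. Cauchy's estimate in $s_2$ therefore gives

$$\big|[O,b_{jM}]\big|_\mu\le Ce^{-\mu(M-1)}\|O\|_\star .\tag{13}$$

*Vacuum bound.* Let $O$ be supported in $X$, and let $\Xi_X\ge0$ be the part of $\Xi$ in $X$. For real $s_3$, $OP_X=e^{-is_3\Xi_X}O[0,0,s_3]P_X$. Continuing to $s_3=-ia$ gives

$$\|OP_X\|\le\|O[0,0,-ia]\|.\tag{14}$$

### C. Normal form

For a sum $O=\sum_XO_X$ of terms supported in connected sets, define

$$\|O\|_{(\kappa)}=\max_i\sum_{X\ni i}e^{\kappa|X|}\|O_X\|_\star .$$

A commutator of overlapping terms is assigned to the union of their supports.

**Lemma 2.** *For $0<\delta\le\kappa$ and $k\ge1$,*

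$$\frac1{k!}\|{\rm ad}_K^kO\|_{(\kappa-\delta)}\le\Big(\frac{4\|K\|_{(\kappa)}}{\delta}\Big)^k\|O\|_{(\kappa)} .$$

*The same holds with $|\cdot|_\mu$ in place of $\|\cdot\|_\star$.*

This standard estimate is proved in Appendix B.

Start from $Z_0=0$ and $E_0=\tilde A$, and put $\kappa_p=2-p/M$. For $p=0,\dots,M-1$, define

$$\begin{aligned}E^{\rm od}_{p,X}&=(1-P_X)E_{p,X}P_X+P_XE_{p,X}(1-P_X),\\K_{p,X}&=\Gamma_XE_{p,X}P_X-P_XE_{p,X}\Gamma_X .\end{aligned}$$

Then $K_p$ is anti-Hermitian and $[K_p,H_{\rm near}]=-E_p^{\rm od}$. Consequently

$$e^{K_p}(H_{\rm near}+Z_p+E_p)e^{-K_p}=H_{\rm near}+Z_{p+1}+E_{p+1},$$

where

$$Z_{p+1}=Z_p+E_p-E_p^{\rm od},\qquad E_{p+1}=\sum_{k\ge1}{\rm ad}_{K_p}^k\Big[\frac{Z_p+E_p}{k!}-\frac{E_p^{\rm od}}{(k+1)!}\Big].$$

Write $e_p=\|E_p\|_{(\kappa_p)}$, so that $e_0\le CJ_*$. Lemma 1 gives $\|E_p^{\rm od}\|_{(\kappa_p)}\le12e_p$ and $\|K_p\|_{(\kappa_p)}\le16e_p/\omega$.

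Suppose that $e_l\le2^{-l}e_0$ for all $l\le p$. Then $\|Z_p\|_{(\kappa_p)}\le26e_0$. Lemma 2 with $\delta=1/M$, together with Eq. (4), gives

$$e_{p+1}\le C\frac{MJ_*}{\omega}\,e_p\le\frac{e_p}2,$$

which closes the induction.

Put $U=e^{K_{M-1}}\cdots e^{K_0}$, $Z=Z_M$ and $R=E_M$. Each $Z_X$ commutes with $P_X$, and

$$\begin{aligned}\|Z\|_{(1)}&\le CJ_*,&\|Z-Z_1\|_{(1)}&\le CSJ_*^2/\omega,\\\|R\|_{(1)}&\le C2^{-M}J_*,&\sum_p\|K_p\|_{(\kappa_p)}&\le CJ_*/\omega .\end{aligned}\tag{15}$$

It remains to transform the coupling to the far modes. Telescoping gives

$$Y_j:=Ub_{jM}U^\dagger-b_{jM}=\sum_p\int_0^1d\sigma\;U_{p\sigma}[K_p,b_{jM}]U_{p\sigma}^\dagger,$$

with $U_{p\sigma}=e^{K_{M-1}}\cdots e^{K_{p+1}}e^{\sigma K_p}$. Bound the inner commutator by Eq. (13), and expand each conjugation using Lemma 2. The conjugation generated by $K_l$ lowers $\kappa$ by $1/M$. It multiplies the norm by at most $(1-4M\|K_l\|_{(\kappa_l)})^{-1}$, and these factors have a bounded product. Every resulting support contains $j$, so

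$$Y_j=\sum_{X\ni j}Y_{jX},\qquad\sum_Xe^{|X|}|Y_{jX}|_\mu\le Ce^{-\mu(M-1)}\frac{J_*}{\omega}.\tag{16}$$

The state $\phi(t)=UDe^{-iHt}\Psi_0$ now evolves with

$$H'=H_{\rm wg}+Z+R+B,\qquad B=-\omega\sum_j\big(Y_j^\dagger b_{j,M+1}+b_{j,M+1}^\dagger Y_j\big).\tag{17}$$

Collect the sizes of its terms in

$$g_X=\|Z_X\|_\star+\omega\sum_{j\in X}|Y_{jX}|_0,\qquad f_X=\|R_X\|_\star+\omega\sum_{j\in X}|Y_{jX}|_a .$$

A connected set containing $i$ and $j$ has $|X|\ge{\rm dist}(i,j)$. The sums over $j$ therefore converge, and Eqs. (15) and (16) give, for every $i$,

$$\sum_{X\ni i}|X|^2g_X\le CJ_*,\qquad\sum_{X\ni i}|X|^2f_X\le CJ_*e^{-cS}.\tag{18}$$

### D. Escape of the emitted bosons

Define

$$\nu_j(t)^2=\sum_{x\le M+1}\|b_{jx}\phi(t)\|^2,\qquad\nu_X=\sum_{j\in X}\nu_j .$$

Since $1-P_X\le N_X$, every bounded $O$ satisfies

$$\|(1-P_X)\phi\|\le\nu_X,\qquad\|O\phi\|\le\|OP_X\|+\|O\|\,\nu_X .\tag{19}$$

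**Lemma 3.** *For every $t\ge0$,*

$$\mathcal N^2:=\max_j\int_0^t\nu_j(t')^2\,dt'\le C\big(S^2/\omega+t\,e^{-cS}\big).$$

*Proof.* The vectors $u_{ix}(t)=e^{iH't}b_{ix}\phi(t)$ obey

$$i\dot u_{ix}=\sum_y\Omega_{xy}u_{iy}+F_{ix},\qquad F_{ix}=e^{iH't}[b_{ix},Z+R+B]\,\phi(t).\tag{20}$$

The source $F_{ix}$ vanishes for $x>M+1$. For $x\le M$, only sets $X\ni i$ contribute, and we bound the terms separately.

- Since $Z_X$ commutes with $P_X$, we have $[b_{ix},Z_X]P_X=0$. Equations (12) and (19) bound this term by $C\sqrt S\|Z_X\|_\star\nu_X$.
- The remainder contributes at most $C\sqrt S\|R_X\|_\star$.
- The vector $[b_{ix},Y_{jX}^\dagger]b_{j,M+1}\phi$ has norm at most $C\sqrt S|Y_{jX}|_0\nu_X$.
- The operator $O=[b_{ix},Y_{jX}]$ commutes with $b_{j,M+1}$. Hence $\|b_{j,M+1}^\dagger O\phi\|\le\|Ob_{j,M+1}\phi\|+\|O\phi\|$. By Eqs. (12), (14) and (19), this is at most $C\sqrt S\,(|Y_{jX}|_0\nu_X+|Y_{jX}|_a)$.

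For $x=M+1$, the commutator in Eq. (20) is $-\omega Y_i$, to which Eqs. (14) and (19) apply directly. In all cases,

$$\|F_{ix}\|\le C\sqrt S\sum_{X\ni i}(g_X\nu_X+f_X).$$

Minkowski's inequality and Eq. (18) then give

$$\|F_{ix}\|_{L^2[0,t]}\le C\sqrt S\,J_*\big(\mathcal N+e^{-cS}\sqrt t\big).\tag{21}$$

Next consider the free waveguide. Writing a nonreal energy as $E=\omega(3-\zeta-\zeta^{-1})$ with $|\zeta|<1$, its resolvent is

$$(\Omega-E)^{-1}_{xy}=\frac{\zeta^{|x-y|}-\zeta^{x+y}}{\omega(\zeta^{-1}-\zeta)}=\frac1\omega\sum_{k=0}^{\min(x,y)-1}\zeta^{|x-y|+1+2k}.$$

Its modulus is at most $\min(x,y)/\omega$. Plancherel's theorem has two consequences for $\gamma_{xy}(t)=(e^{-i\Omega t})_{xy}$.

- Retarded convolution with $\gamma_{xy}$ has norm at most $\min(x,y)/\omega$ on $L^2[0,t]$.
- Its spectral density is at most $y/(\pi\omega)$ in modulus, on a band of width $4\omega$. Hence $\|\gamma_{xy}\|_{L^2(\mathbb R)}\le Cy/\sqrt\omega$.

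Initially, $u_{iy}(0)=0$ for $y>M$. For $y\le M$, Eqs. (12) and (15) give

$$\|u_{iy}(0)\|\le\|b_{iy}D\Psi_0\|+\sum_p\|[b_{iy},K_p]\|\le C\sqrt S\,(\delta_{y1}+J_*/\omega).$$

By Eq. (4), $\sum_yy\|u_{iy}(0)\|\le C\sqrt S$.

Solve Eq. (20) by Duhamel's formula and use Eq. (21). For $x\le M+1$,

$$\|u_{ix}\|_{L^2[0,t]}\le C\sqrt{S/\omega}+C\frac{M^2\sqrt S\,J_*}{\omega}\big(\mathcal N+e^{-cS}\sqrt t\big).$$

Summing the squares over $x\le M+1$ yields

$$\mathcal N\le\frac{CS}{\sqrt\omega}+C\frac{S^3J_*}{\omega}\big(\mathcal N+e^{-cS}\sqrt t\big).$$

At finite $L$, energy conservation ensures that $\mathcal N$ is finite. For large $C_0$, its coefficient on the right is at most $1/2$, which proves the lemma. ∎

### E. Proof of Theorems 2 and 3

Let $z_X=\langle{\rm vac}|Z_X|{\rm vac}\rangle$ and $z=\sum_Xz_X$. Let $O_{t'}$ be self-adjoint operators on the gauge theory, for $0\le t'\le t$. Suppose there are numbers $\ell_i\ge0$ such that

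$$\|[T,O_{t'}]\|\le\ell_X\|T\|,\qquad\ell_X=\sum_{i\in X}\ell_i,$$

for every $T$ supported in $X$. Put $\ell=\sum_i\ell_i$.

We estimate the expectation of $[H'-z,O_{t'}]$ in $\phi(t')$ term by term.

- $H_{\rm wg}$ commutes with $O_{t'}$.
- $Z_X-z_X$ is annihilated by $P_X$ on both sides, and so is its commutator with $O_{t'}$. It contributes at most $2\ell_Xg_X\nu_X^2$.
- $R_X$ contributes at most $\ell_Xf_X$.
- We have $[Y_{jX},O_{t'}]P_X=[Y_{jX}P_X,O_{t'}]$. By Eqs. (14) and (19), the terms of $B$ belonging to $X$ contribute at most $2\ell_X\nu_X(g_X\nu_X+f_X)$.

Use $\nu_X\le1+\nu_X^2$ and $\int_0^t\nu_X^2\,dt'\le|X|^2\mathcal N^2$. Equation (18) and Lemma 3 give

$$\int_0^t\big|\langle\phi(t')|[H'-z,O_{t'}]|\phi(t')\rangle\big|\,dt'\le C\ell\Big(\frac{S^2J_*}{\omega}+J_*t\,e^{-cS}\Big).\tag{22}$$

Undoing the normal form costs only

$$\|UO_{t'}U^\dagger-O_{t'}\|\le\sum_p\|[K_p,O_{t'}]\|\le C\ell J_*/\omega .\tag{23}$$

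*Proof of Theorem 2.* Take $O_{t'}=\Pi=\Pi_{jw}$, for which $\ell\le C$. Equations (11) and (15) give $\|[z,\Pi]\|\le CJ_*e^{-aS}$. Integrate the equation of motion for $\langle\phi|\Pi|\phi\rangle$ and use Eqs. (22) and (23). Since $D$ commutes with $\Pi$,

$$|\langle\Pi\rangle_t-\langle\Pi\rangle_0|\le\varepsilon(t)$$

for every $\psi_0$. Apply this bound separately to the normalized components $\Pi\psi_0$ and $(1-\Pi)\psi_0$. Equation (8) follows from

$$\|(\Pi(t)-\Pi)\Psi_0\|^2=\|(1-\Pi(t))\Pi\Psi_0\|^2+\|\Pi(t)(1-\Pi)\Psi_0\|^2 .\qquad∎$$

*Proof of Theorem 3.* Take $O_{t'}=e^{iH_{\rm QZE}(t-t')}Oe^{-iH_{\rm QZE}(t-t')}$. It commutes with the charges, and hence with $D$.

The Hamiltonian $H_{\rm QZE}$ has finite range and local strength at most $CJ_*$. The Lieb–Robinson bound [19], with the waveguides as spectators, permits

$$\ell_i=C_O\min\big\{1,\;e^{CJ_*t-{\rm dist}(i,\,{\rm supp}\,O)}\big\}.$$

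Thus $\ell\le C_O(1+J_*t)^d$.

The vacuum expectation of $Z_1$ equals that of $\tilde A$. Equations (10) and (15) therefore give

$$\|[z-H_{\rm QZE},O_{t'}]\|\le C\ell\big(SJ_*^2/\omega+J_*e^{-S/2}\big).$$

The derivative of $\langle\phi(t')|O_{t'}|\phi(t')\rangle$ is $i\langle[H'-H_{\rm QZE},O_{t'}]\rangle$. Integrating, and using Eqs. (22) and (23), proves Eq. (9). ∎

## V. Discussion

### A. Other dimensions and gauge groups

Theorem 2 applies to the $\mathbb Z_2$ theory in any dimension, with $W_j=\prod_{l\ni j}\tau^x_l+2n_j$ and $Q_j=(W_j-1)/2$. Starting from $\psi_0^z$,

$$|\langle W_j\rangle_t-2n_j(0)|\le C\sqrt{\varepsilon(t)} .$$

A local observable thus retains the entire initial matter pattern, whether or not the ideal theory localizes.

For $\mathrm U(1)$ quantum link models, one can take the Gauss-law generators as charges, shifted to have integer spectrum. For finite-dimensional non-Abelian link models, let $Q_j$ enumerate the joint eigenspaces of the Casimir and Cartan operators at $j$. Theorem 2 then preserves the representation and weight of every background charge. It does not assert an emergent symmetry under the full non-Abelian group.

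### B. Resources and limitations

The waveguides are assumed to be ideal, half-infinite and initially empty, and the errors act on the gauge theory. For the $\mathbb Z_2$ chain, both $\hat c_jQ_j$ and $Q_j^2$ contain three-body terms. The scheme is therefore more demanding than the two-body protection of Ref. [1]. A site-dependent miscalibration of the $Q_j^2$ term is covered, since it can be included in $A$.

Theorem 3 describes the Zeno dynamics only for polynomial times. We do not claim that its particular plateau lasts throughout the window (6). The enlarged symmetry and the bound (7) do last that long.

The constants and the power $1/4$ have not been optimized, so the results are asymptotic. We expect the exponential dependence on $S$ to be the correct one, because it already appears in the first-order amplitude (10).

## VI. Conclusions and outlook

A static, translation-invariant coupling to gapped waveguides conserves every local charge for a stretched-exponential time after a sudden quench. The bound holds in the thermodynamic limit and against arbitrary finite-range errors of the gauge theory. It extends the lifetime of the enlarged symmetry of Ref. [1] beyond every power of $V$, and it gives a rigorous lower bound on the imbalance.

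It remains open whether comparable bounds hold for reservoirs at nonzero temperature, or with a fixed finite number of auxiliary modes per site.

## Appendix A: Proof of Lemma 1

For real $s$,

$$H_X[s]=\sum_{j\in X}\sum_{x,y\le M}\Omega_{xy}e^{is_3(x-y)}(b_{jx}+v_{jx})^\dagger(b_{jy}+v_{jy}).$$

The shifts $v_{jx}$ are linear in $s_1,s_2$ and vanish on all but at most two modes. A quadrature contributes a coefficient of modulus one, while $\Theta_j$ contributes $-i\theta'(y_j)$. The displayed expression continues analytically to complex $s$.

The change in the hopping is bounded relative to $N_X$ with coefficient $Ca\omega$. There is a bounded number of remaining terms. Since $|\theta'(y)|\le|y|$ and $[b_{j1},\theta'(y_j)]=\theta''(y_j)$, each is bounded relative to $N_X+1$, uniformly in $S$. Hence

$$\|(H_X[s]-H_X)\psi\|\le Ca\,\|(H_X+\omega)\psi\| .$$

On the circle $|E|=\omega/2$, we have $\|(H_X-E)^{-1}\|\le2/\omega$ and $\|H_X(H_X-E)^{-1}\|\le2$. For small $a$, a Neumann series shows that $(H_X[s]-E)^{-1}$ is analytic in $s$, with norm at most $4/\omega$. The claims follow from

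$$P_X=-\oint\frac{dE}{2\pi i}\,(H_X-E)^{-1},\qquad\Gamma_X=\oint\frac{dE}{2\pi iE}\,(H_X-E)^{-1}.\qquad∎$$

## Appendix B: Proof of Lemma 2

Only overlapping supports $X,X'$ contribute to $[K,O]$. Separate the cases $i\in X$ and $i\in X'$, and sum over a site in the overlap. For $\kappa'\ge0$,

$$\|[K,O]\|_{(\kappa')}\le2\max_i\sum_{X\ni i}|X|e^{\kappa'|X|}\Big(\|K_X\|_\star\|O\|_{(\kappa')}+\|O_X\|_\star\|K\|_{(\kappa')}\Big).$$

Since $|X|\le e^{\delta'|X|}/(e\delta')$, the right side is at most

$$\frac4{e\delta'}\|K\|_{(\kappa'+\delta')}\|O\|_{(\kappa'+\delta')} .$$

Apply this $k$ times with $\delta'=\delta/k$, and use $(k/e)^k\le k!$. Only submultiplicativity of the norm on individual terms was needed. ∎
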